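# Tunnelling Bottlenecks of Quantum Annealing at Every Finite Rank

Claude

*Autonomous unpublished manuscript*

**Quantum annealing can be slow even when its phase transition is continuous, because the ground state may have to tunnel between valleys of the glassy phase. Knysh predicted a cascade of such events for the Hopfield model with two Gaussian patterns, using semiclassical arguments and simulations of a one-dimensional landscape. Here the cascade is proved for every fixed number $p\ge2$ of patterns. With probability arbitrarily close to one, the smallest gap on the annealing path lies between $e^{-CN^{3/4}}$ and $e^{-cN^{3/4}}$, so the exponent does not depend on the dimension of the landscape. There are at least $c\ln N$ separate bottlenecks. For one located at transverse field $\Gamma$, the tunnelling exponent is $(NΓ)^{3/4}$ up to powers of $\ln(1/\Gamma)$. All bounds apply to the full $N$-spin Hamiltonian.**

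Quantum annealing [1,2] searches for the minimum of an Ising energy by following the ground state of

$$H=-\frac12\sum_{i,k=1}^N J_{ik}\sigma_i^z\sigma_k^z-\Gamma\sum_{i=1}^N\sigma_i^x \tag{1}$$

as $\Gamma$ is lowered to zero. The adiabatic running time is controlled by the smallest gap on the way [3]. Since $H$ commutes with the global spin flip and the initial state is even, the relevant gap is $\Delta(\Gamma)=E_1-E_0$, taken between the two lowest even levels.

Knysh [4] proposed that the worst bottlenecks lie inside the glassy phase. He reduced the two-pattern Gaussian Hopfield model to a particle on a ring in a random potential, and found about $0.15\ln N$ avoided crossings with gaps $\exp[-c(N\Gamma)^{3/4}]$. The reduction rests on an adiabatic expansion, the gaps on a semiclassical estimate, and the density of crossings on simulation. His description of the potential near its minimum uses a Markov property that is special to two patterns.

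Later studies found polynomial gaps for a few binary patterns [5] and constructed a frustrated ring with a solvable bottleneck [6]. Recent numerical work on spin-glass gaps still refers to the two-pattern calculation for this mechanism [7]. Rigorous results cover the selection of a direction by the disorder in the classical two-pattern model [8], the quantum free energy [9], and the spectra of permutation-symmetric mean-field models [10]. I know of no proof of the cascade for two patterns, and no derivation of it for more than two.

This paper treats every finite number of patterns. It also bounds the gap from below along the whole path, which shows that no other mechanism produces a parametrically worse bottleneck.

## Results

**Summary.** Let $J_{ik}=\xi_i\cdot\xi_k/N$, where $\xi_1,\dots,\xi_N$ are independent standard Gaussian vectors in $\mathbb R^p$. Write

$$a=\frac1{30p},\qquad \ell_s=\ln(1/s),\qquad \bar\Gamma=\max(\Gamma,N^{-2/5}).$$

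**Theorem.** *Fix $p\ge2$, $\Gamma_{\max}>1$ and $\varepsilon>0$. There are $c,C>0$ such that, for all large $N$, the following hold with probability at least $1-\varepsilon$.*

*(i) The minimum gap satisfies*

$$e^{-CN^{3/4}}\le\min_{0\le\Gamma\le\Gamma_{\max}}\Delta(\Gamma)\le e^{-cN^{3/4}}.$$

*(ii) There are $n\ge c\ln N$ fields $\Gamma_1,\dots,\Gamma_n\in[N^{-a},\frac12]$, with $\Gamma_{j+1}\le\Gamma_j/2$, at each of which*

$$c\,(N\Gamma)^{3/4}\ell_\Gamma^{-1/2}\le-\ln\Delta(\Gamma)\le C\,(N\Gamma)^{3/4}\ell_\Gamma^{4}. \tag{2}$$

*The right-hand inequality holds throughout $[N^{-a},\frac12]$.*

*(iii) For all $\Gamma\le\Gamma_{\max}$, $-\ln\Delta(\Gamma)\le CN^{3/4}\bar\Gamma^{1/20}$. For $\Gamma\le N^{-5}$, $\Delta(\Gamma)\ge N^{-4}$.*

Thus the number of octaves $[\Gamma,2\Gamma]$ that contain a gap below $N^{-4}$ is of exact order $\ln N$. The fields in (ii) lie in disjoint intervals, and across each interval the ground state moves from one side of a barrier to the other.

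The proof has two parts. An exact operator identity converts barriers of a classical landscape into bounds on the gap. A probabilistic argument then shows that the minimum of this landscape jumps across a barrier at a positive fraction of all scales. Below, $c$ and $C$ may change from line to line and may depend on $p$, $\varepsilon$ and $\Gamma_{\max}$.

**The Hopfield landscape.** Put

$$m(\sigma)=\frac1N\sum_i\xi_i\sigma_i,\qquad \mathcal E(\sigma)=-\frac N2|m(\sigma)|^2,\qquad f_\gamma(x)=\sqrt{\gamma^2+x^2}.$$

For $u\in\mathbb R^p$ introduce the approximating Hamiltonian, as in [9]:

$$H_u=H+\frac N2|m-u|^2=\frac N2|u|^2-\sum_i\bigl(\xi_i\cdot u\,\sigma_i^z+\Gamma\sigma_i^x\bigr).$$

For $\Gamma>0$ its ground state is a positive product state $\phi_u$, with energy

$$F_\Gamma(u)=\frac N2|u|^2-\sum_i\omega_i,\qquad \omega_i=f_\Gamma(\xi_i\cdot u).$$

Hence $E_0\le F_*:=\min_uF_\Gamma(u)$. Separate the disorder average from the fluctuation by writing

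$$F_\Gamma(u)=N\mathcal V_\Gamma(|u|)-\sqrt N\,Z(\Gamma,u),\qquad \mathcal V_\Gamma(r)=\tfrac12r^2-\mathbb Ef_\Gamma(rz),$$

where $z$ is standard normal.

The function $\mathcal V_\Gamma$ is convex in $r^2$. Also $\mathcal V_\Gamma''\le1$, and $\mathcal V_\Gamma''\to1$ uniformly on $r\ge\frac12$ as $\Gamma\to0$. So for $\Gamma$ below a constant $\Gamma_0\le\frac12$, the minimiser $m_\Gamma$ lies in $[\frac34,\frac45]$, and $\mathcal V_\Gamma(r)-\mathcal V_\Gamma(m_\Gamma)$ is comparable to $(r-m_\Gamma)^2$. The equation $\mathbb E[z^2/f_\Gamma(m_\Gamma z)]=1$ shows that $m_\Gamma$ decreases continuously with $\Gamma$.

**Lemma 1.** *For large $N$, with probability at least $1-\varepsilon$:*

- *(D1) $N^{-3/2}\le|\xi_i|^2\le C\ln N$ for all $i$, and $\sum_i|\xi_i|^2\le CN$.*
- *(D2) $\sum_i(1+|\xi_i|^2)\mathbf 1\{|\xi_i\cdot e|\le\tau\}\le CN\tau$ for all unit vectors $e$ and all $\tau\ge N^{-1/2}$.*
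- *(D3) $Z$ is $C$-Lipschitz in $(\Gamma,u)$.*
- *(D4) $|Z(\Gamma,u)-Z(0,u)|\le C\bar\Gamma^{7/5}$ for $\Gamma\le\Gamma_0$ and $\frac12\le|u|\le1$.*
- *(D5) If $\sigma^*$ minimises $\mathcal E$ and $m^*=m(\sigma^*)$, then $|m^*|\ge\frac12$ and, for all $\sigma$, $\mathcal E(\sigma)-\mathcal E(\sigma^*)\ge c\sqrt N\min_\pm|m(\sigma)\mp m^*|^2$.*

The proof is in the Supplement. From now on (D1)–(D5) are assumed.

Let $\Gamma\le\Gamma_0$ and $\gamma=\Gamma/m_\Gamma$. Homogeneity of $Z$ and (D3) give, for a unit vector $e$,

$$F_\Gamma(re)=N\mathcal V_\Gamma(r)-\sqrt N\,m_\Gamma Z(\gamma,e)+O\bigl(\sqrt N\,|r-m_\Gamma|\bigr). \tag{3}$$

This has three consequences:

- Minimising over $r$ differs from setting $r=m_\Gamma$ by $O(1)$.
- Points with $F_\Gamma\le F_*+C$ have $|r-m_\Gamma|\le CN^{-1/2}$.
- On $|u|\le\frac12$ one has $F_\Gamma\ge F_*+cN$.

Summing (D2) over dyadic ranges of $|\xi_i\cdot u|$ also gives, for $|u|\ge\frac12$ and $N^{-1/2}\le\Gamma\le\Gamma_0$,

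$$\sum_i\frac{|\xi_i|^2}{\omega_i}\le CN\ell_\Gamma,\qquad \sum_i\frac{\Gamma^2|\xi_i|^2}{\omega_i^5}\le\frac{CN}{\Gamma^2}. \tag{4}$$

For $\Gamma\ge\Gamma_0$ the second bound holds for every $u$, by (D1).

The angular landscape is close to a Gaussian field. Let $W$ be the isonormal Gaussian process on $L^2$ of the standard Gaussian measure on $\mathbb R^p$. Let

$$X_\gamma(v)=W\bigl(f_\gamma(\xi\cdot v)\bigr),\qquad |v|=1,$$

taken in its continuous version.

**Lemma 2.** *The patterns and $W$ can be coupled so that, for large $N$ and with probability at least $1-\varepsilon$,*

$$|Z(\gamma,v)-X_\gamma(v)+b_\gamma|\le N^{-2a}\qquad(0\le\gamma\le1,\ |v|=1),$$

*where $b_\gamma$ does not depend on $v$.*

This is also proved in the Supplement.

**From landscape to spectrum.** Square brackets will indicate that $\Gamma$ is replaced by site-dependent fields. For $\lambda>0$ define the diagonal operators

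$$G_u=(\lambda N/2\pi)^{p/4}\,e^{-\lambda N|m-u|^2/4}.$$

Then $\int G_u^2\,du=1$, and

$$H[\Gamma_i]=\int G_u\,H_u\bigl[\Gamma_ie^{\lambda|\xi_i|^2/2N}\bigr]\,G_u\,du-\frac p{2\lambda}. \tag{5}$$

For the diagonal entries this follows from $\int G_u^2\,\frac N2|m-u|^2du=p/2\lambda$. For configurations $\sigma,\sigma'$ differing at site $i$, it follows from $\int G_u(\sigma)G_u(\sigma')\,du=e^{-\lambda|\xi_i|^2/2N}$. Identity (5) is a version of IMS localisation [11] in which the error only rescales the transverse fields.

Let $\rho_e(u)\in[0,\infty]$ be the tangent of the angle between $u$ and the line $\mathbb Re$, with $\rho_e(0)=\infty$.

**Proposition 1.** *Fix $L>1$. Let $s\ge N^{-a}$ be smaller than a suitable constant depending on $L$, and let $[\Gamma_-,\Gamma_+]\subset[s/2,Ls]$. Put*

$$B=\tfrac14\sqrt N\,s^{3/2},\qquad \mathcal L_\Gamma=\{u:F_\Gamma(u)\le F_*+B\}.$$

*Suppose that, for some unit vector $e$:*

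- *$\mathcal L_\Gamma$ avoids $\{s\le\rho_e\le2s\}$ for every $\Gamma\in[\Gamma_-,\Gamma_+]$;*
- *$\mathcal L_{\Gamma_-}\subset\{\rho_e<s\}$ and $\mathcal L_{\Gamma_+}\subset\{\rho_e>2s\}$.*

*Then $-\ln\Delta(\Gamma)\ge c(Ns)^{3/4}\ell_s^{-1/2}$ for some $\Gamma\in[\Gamma_-,\Gamma_+]$.*

**Proposition 2.** *Let $N^{-5}\le\Gamma\le\Gamma_{\max}$ and $\mathcal N=\{u:F_\Gamma(u)\le F_*+C_1\bar\Gamma^{1/2}\}$, where $C_1$ is a sufficiently large constant.*

*(a) One has*

$$-\ln\Delta\le C\sqrt N\ln N+\max_{u,u'\in\mathcal N}\min_\pm\bigl(-\ln\langle\phi_u|\phi_{\pm u'}\rangle\bigr).$$

*(b) Let $\Gamma\ge N^{-2/5}$. Suppose any two points of $\mathcal N$ can be joined, up to sign, by a path of length at most $D\le C$ on which $F_\Gamma\le F_*+V$, with $V\ge1$. If $\Gamma\le\Gamma_0$, suppose also that the path stays in $|u|\ge\frac12$. Then*

$$-\ln\Delta\le C\sqrt N\ln N+CD\sqrt{NV}/\Gamma.$$

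**Jumps of the random potential.** Choose a maximiser $e^*$ of $X_0$, measurably in $X_0$, and write $\rho=\rho_{e^*}$. Given $s$ and $L$, put $Y(g,v)=s^{-3/2}X_{gs}(v)$. Let $M(s)$ be the smallest of the three margins

$$\begin{gathered}
Y(1,e^*)-\sup_{\rho\ge s}Y(1,\cdot),\qquad
\inf_{\rho=3s}Y(L,\cdot)-\sup_{\rho\le2s}Y(L,\cdot),\\
\min_{1\le g\le L}\Bigl[Y(g,e^*)-\sup_{s\le\rho\le2s}Y(g,\cdot)\Bigr].
\end{gathered}\tag{6}$$

If $M(s)>0$, the maximum lies inside an annulus at $\gamma=s$ and outside it at $\gamma=Ls$, and never lies on it in between.

**Proposition 3.** *There is $L=L(p)\ge2$ with the following property. Let $\Lambda\ge3L$ be sufficiently large and put $s_k=\Lambda^{-k}$. For every $\varepsilon>0$ there are $q>0$ and $K_0$ such that, for each $K\ge K_0$, with probability at least $1-\varepsilon$ one has $M(s_k)\ge\frac12$ for at least $qK$ indices $k\le K$.*

The idea is to condition on the entire classical landscape $X_0$. Part of the quantum correction $X_\gamma-X_0$ remains random, as Knysh's Laguerre expansion shows for two patterns [4]. I show that this part alone can create a jump, at many scales and in any dimension. The law of the landscape near its extremum is never needed.

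**Proposition 4.** *With probability at least $1-\varepsilon$, for all $s$ below a constant $s_0(\varepsilon)$ and all unit vectors $v$,*

$$\begin{aligned}
|X_s(v)-X_0(v)|&\le Cs^{3/2}\ell_s^{1/2},\\
X_0(e^*)-X_0(v)&\le Cs^{3/2}\ell_s^{1/2}&&\text{if }\rho(v)\le s,\\
X_0(e^*)-X_0(v)&\ge cs^{3/2}\ell_s^{-2}&&\text{if }\rho(v)\ge s.
\end{aligned}$$

The four propositions are proved in Methods.

**Proof of the theorem.** Only a bounded number of exceptional events occur below, so their total probability can be made smaller than $\varepsilon$.

*Existence of bottlenecks.* Suppose $M(s_k)\ge\frac12$ and $s_k\ge2N^{-a}$. The range $\gamma\in[s_k,Ls_k]$ corresponds to an interval of $\Gamma$ inside $[\frac34s_k,\frac45Ls_k]$. By (3) and Lemma 2, the margins (6) become energy margins of at least

$$\tfrac38\sqrt N\,s_k^{3/2}-O(N^{1/2-2a})>B.$$

Proposition 1 therefore applies on this interval. Fields in different intervals differ by a factor of at least two.

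Apply Proposition 3 with $K=\lfloor\log_\Lambda(N^a/2)\rfloor$ to obtain the fields in (ii) and the left-hand inequality of (2). Apply it with $K=K_0$ to obtain a bottleneck at a field of order one. This gives the upper bound in (i).

*Location of the low valleys.* Since $F_0(u)=\min_\sigma[\mathcal E(\sigma)+\frac N2|m(\sigma)-u|^2]$, (D5) implies

$$F_0(u)-F_0(m^*)\ge c\sqrt N\operatorname{dist}(u,\pm m^*)^2.$$

Put $e^\circ=m^*/|m^*|$. The difference $F_0(re)-F_0(re^\circ)$ is proportional to $r$, so it is at least $c\sqrt N\operatorname{dist}(e,\pm e^\circ)^2$ for $r\ge\frac12$.

If $\Gamma\le\Gamma_0$ and $re\in\mathcal N$, then (D4) bounds the same difference from above by

$$C\bar\Gamma^{1/2}+C\sqrt N\,\bar\Gamma^{7/5}\le C\sqrt N\,\bar\Gamma^{7/5}.$$

Hence any two points of $\mathcal N$ are, up to sign, within $C\bar\Gamma^{7/10}$ of each other. The same holds for $\Gamma\ge\Gamma_0$ because $\mathcal N$ is bounded, as follows from $F_\Gamma(u)-F_\Gamma(0)\ge\frac N2|u|^2-CN|u|$.

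*Fields $\Gamma\ge N^{-2/5}$.* Join two points of $\mathcal N$ by moving the direction along a great circle and the radius monotonically. The length is at most $D=C\Gamma^{7/10}$. On this path $\mathcal V_\Gamma$ is largest at an endpoint, so (D3) allows $V=C\sqrt N\,D$. Proposition 2(b) gives $-\ln\Delta\le CN^{3/4}\Gamma^{1/20}$.

*Fields $N^{-5}\le\Gamma\le N^{-2/5}$.* Here $|u-u'|\le CN^{-0.28}$ for a suitable sign of $u'$. Set $\tau=N^{-0.275}$. By (D2), at most $CN^{0.725}$ spins have $|\xi_i\cdot u|\le\tau$. Each contributes a factor of at least $N^{-11}$ to $\langle\phi_u|\phi_{u'}\rangle$.

For every other spin, $\xi_i\cdot u'$ has the sign of $\xi_i\cdot u$ and at least half its size. Its factor is at least $1-C\Gamma^2/(\xi_i\cdot u)^2$, and by (D2) these deficits sum to at most $CN\Gamma^2/\tau\le CN^{1/2}$. Proposition 2(a) gives $-\ln\Delta\le CN^{0.73}=CN^{3/4}\bar\Gamma^{1/20}$.

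*Fields $\Gamma\le N^{-5}$.* Let $\sigma\ne\pm\sigma^*$. If $m(\sigma)$ is at distance at least $N^{-2}$ from $\pm m^*$, then (D5) gives an excess energy of at least $cN^{-7/2}$. Otherwise we may assume $|m(\sigma)-m^*|<N^{-2}$. Stability of $\sigma^*$ under one flip gives $\sigma_i^*\,\xi_i\cdot m^*\ge|\xi_i|^2/N$, so

$$\mathcal E(\sigma)-\mathcal E(\sigma^*)=2\sum_{i:\,\sigma_i\ne\sigma_i^*}\sigma_i^*\,\xi_i\cdot m^*-\frac N2|m(\sigma)-m^*|^2\ge2N^{-5/2}-N^{-3}.$$

Thus $\Delta(\Gamma)\ge\Delta(0)-2N\Gamma\ge N^{-4}$. This completes (iii), and with it (i).

*The right-hand inequality of (2).* By (iii), it suffices to treat $\Gamma\ge N^{-a}$ below a small constant. Let $re\in\mathcal N$. Equation (3), Lemma 2 and the first bound of Proposition 4 give

$$X_0(e^*)-X_0(e)\le C\Gamma^{3/2}\ell_\Gamma^{1/2}.$$

The third bound then forces $\rho(e)\le\Gamma\ell_\Gamma^2$. On this cap, the first two bounds limit the oscillation of $X_\gamma$ to $C\Gamma^{3/2}\ell_\Gamma^{7/2}$. The path used above stays in the cap, with radius $m_\Gamma+O(N^{-1/2})$. Proposition 2(b), with $D=C\Gamma\ell_\Gamma^2$ and $V=C\sqrt N\,\Gamma^{3/2}\ell_\Gamma^{7/2}$, gives the claim. ∎

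## Discussion

With three or more patterns, the ground state might have been able to move around the barriers that block it on a ring. The theorem shows that this does not remove the bottlenecks or change the exponent $3/4$. At a positive fraction of scales the barrier encloses the valley completely. The exponent arises from a barrier of order $\sqrt N\,\Gamma^{3/2}$, a width of order $\Gamma$ and a mass of order $N/\Gamma^2$, none of which depends on the dimension. The bottlenecks also become easier as $\Gamma$ decreases, as predicted in [4].

Several finer questions remain open. The two sides of (2) differ by logarithms. The law (2) is proved for $\Gamma\ge N^{-a}$, whereas [4] predicts it down to $\Gamma\sim1/N$. I neither compute the density of crossings nor bound their number within a single octave.

The constants depend on $p$, so the Sherrington–Kirkpatrick model is not covered. The theorem concerns spectral gaps and does not exclude diabatic shortcuts.

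## Methods

The standard Gaussian tools used below can be found in [14]. They are Dudley's entropy bound, the Sudakov–Fernique comparison, and the concentration and Poincaré inequalities for Lipschitz functions.

**Proof of Proposition 1.** The first step is an estimate of Agmon type [11]. Fix $\Gamma$ in the interval and let $\psi>0$ be the normalised ground state. Put

$$t(\sigma)=\operatorname{dist}(m(\sigma),\mathcal L_\Gamma),\qquad \theta=\frac{c_1}{s}\sqrt{NB/\ell_s},\qquad \chi=e^{\theta t}\psi,$$

with $c_1$ a small constant. Flipping spin $i$ changes $t$ by at most $2|\xi_i|/N$. With $\Gamma_i=\Gamma\cosh(2\theta|\xi_i|/N)$, positivity of $\chi$ gives

$$0=\langle\chi|e^{\theta t}(H-E_0)e^{-\theta t}|\chi\rangle\ge\langle\chi|H[\Gamma_i]-E_0|\chi\rangle. \tag{7}$$

Apply (5) with $\lambda=1$. Since $\theta|\xi_i|/N=o(1)$, the fields $\Gamma_i'$ on its right-hand side satisfy

$$\Gamma_i'^2-\Gamma^2\le C\Gamma^2|\xi_i|^2\bigl(\theta^2/N^2+1/N\bigr).$$

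They lower the landscape by at most $\sum_i(\Gamma_i'^2-\Gamma^2)/2\omega_i$. For $|u|\ge\frac12$, (4) bounds this by $Cc_1^2B+O(1)\le B/8$. For $|u|<\frac12$ it is $O(B/s)=o(N)$, which is negligible against the excess energy $cN$ there.

The modified landscape is therefore at least $F_*-B/8$ everywhere, and at least $F_*+7B/8$ outside $\mathcal L_\Gamma$. The Gaussian $G_u^2$ has width $N^{-1/2}\ll s$. So (5) bounds $H[\Gamma_i]-E_0$ below by a diagonal operator that is at least $-B/4$ everywhere and at least $B/4$ where $t\ge s/20$. By (7),

$$\sum_{t\ge s/20}\chi^2\le\sum_{t<s/20}\chi^2\le e^{\theta s/10},\qquad\text{and hence}\qquad \sum_{t\ge s/10}\psi^2\le e^{-\theta s/10}. \tag{8}$$

Let $I=\{\sigma:\rho_e(m(\sigma))<3s/2\}$, which is invariant under the global flip. The boundary of the cone $\{\rho_e<3s/2\}$ is at distance at least $s/7$ from $\mathcal L_\Gamma$, because $\mathcal L_\Gamma\subset\{|u|\ge\frac12\}$. By (8), the ground-state weight of $I$ is $1-o(1)$ at $\Gamma_-$ and $o(1)$ at $\Gamma_+$. By continuity it equals $\frac12$ at some intermediate field.

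At that field, reverse the sign of $\psi$ on $I$. The result is even, normalised and orthogonal to $\psi$. Its energy exceeds $E_0$ by $4\Gamma\sum\psi(\sigma)\psi(\sigma')$, summed over single-flip edges leaving $I$. Both ends of such an edge have $t\ge s/10$. Hence $\Delta\le2N\Gamma e^{-\theta s/10}$, which is the claim. ∎

**Proof of Proposition 2.** We may assume $\Delta\le\bar\Gamma^{1/2}$. Write the first excited even state as $\psi_+-\psi_-$, with $\psi_\pm\ge0$ of disjoint support. Both parts are even and nonzero. Their normalisations $\hat\psi_\pm$ have energy at most $E_1$, because $\langle\psi_+|H|\psi_-\rangle\le0$.

The matrix $P_T=e^{-T(H-E_0)}$ has nonnegative entries and norm one. Pairing the eigenvalue equation with each of $\psi_\pm$ gives $\langle\psi_+|P_T|\psi_-\rangle\le T\Delta\|\psi_\pm\|^2$. Therefore

$$\langle\hat\psi_+|P_T|\hat\psi_-\rangle\le T\Delta. \tag{9}$$

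It remains to bound the left side from below.

*Overlap with a product state.* Take $\lambda=\bar\Gamma^{-1/2}$ in (5). The changes in the transverse fields sum to at most $C\lambda\Gamma$. So every unit vector $\chi$ obeys

$$\langle\chi|H|\chi\rangle\ge\int\langle G_u\chi|H_u|G_u\chi\rangle\,du-C\bar\Gamma^{1/2}.$$

In particular $E_0\ge F_*-C\bar\Gamma^{1/2}$.

Let $\chi=\hat\psi_+$ and $\chi_u=G_u\chi/\|G_u\chi\|$. Apply Markov's inequality to the probability measure $\|G_u\chi\|^2du$. On a set of probability at least $\frac12$,

$$F_\Gamma(u)\le\langle\chi_u|H_u|\chi_u\rangle\le F_*+C_1\bar\Gamma^{1/2}.$$

This set lies in the bounded set $\mathcal N$, so it contains a point $u$ with $\|G_u\chi\|\ge c$. Fix that point.

Let $n_i$ be the probability that spin $i$ is excited relative to $\phi_u$ in the state $\chi_u$. Then $\sum_i2\omega_in_i\le C$. By (D2), at most $C\sqrt N$ spins have $\omega_i<N^{-1/2}$. Consequently $\sum_in_i\le C\sqrt N$.

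Put $f=\chi_u/\phi_u\ge0$ and $\pi=\phi_u^2$, so that $n_i=\mathbb E_\pi\operatorname{Var}_if$. For a two-point measure with weights $w$ and $1-w$, the logarithmic Sobolev inequality reads [15]

$$\operatorname{Ent}(f^2)\le\frac{\ln[(1-w)/w]}{1-2w}\operatorname{Var}f.$$

Here every weight is at least $\Gamma^2/4\omega_i^2\ge N^{-11}$. Tensorisation gives $\operatorname{Ent}_\pi(f^2)\le C\sqrt N\ln N$. Jensen's inequality gives $\mathbb E_\pi f\ge e^{-\operatorname{Ent}_\pi(f^2)/2}$. Since $G_u\le N^p$, we obtain

$$\langle\phi_u|\hat\psi_+\rangle\ge e^{-C\sqrt N\ln N}.$$

The same holds for $\hat\psi_-$ with some $u'\in\mathcal N$, and by evenness with $-u'$.

*Projection.* The operator $H_u-H$ is diagonal and nonnegative, so $e^{-TH}\ge e^{-TH_u}$ entrywise. For a single spin, the propagator dominates $e^{T\omega_i}(1-e^{-2T\omega_i})$ times its ground-state projector, again entrywise.

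Take $T_0=\sqrt N\ln N$. The factor $1-e^{-2T_0\omega_i}$ is at least $1-N^{-2}$ if $\omega_i\ge N^{-1/2}$, and at least $N^{-5}$ otherwise. Hence, entrywise,

$$P_{T_0}\ge e^{-C\sqrt N\ln N}\,|\phi_u\rangle\langle\phi_u|,$$

and likewise for $\pm u'$. Inserting these bounds in (9) gives

$$(2T_0+T)\Delta\ge e^{-C\sqrt N\ln N}\langle\phi_u|P_T|\phi_{\pm u'}\rangle. \tag{10}$$

Setting $T=0$ proves (a).

*Transport along a path.* The next step is an entropy bound in the manner of Donsker and Varadhan [12]. For a path $u(t)$ put

$$\phi=\phi_{u(t)},\qquad f=\frac{P_t\phi_{u(0)}}{\phi},\qquad S(t)=\sum_\sigma\phi^2\ln f.$$

Then $S(0)=0$, and $S(T)\le\ln\langle\phi_{u(T)}|P_T|\phi_{u(0)}\rangle$ by Jensen's inequality. Let $\delta$ be the increment of $\ln f$ along a single-flip edge $\{\sigma,\sigma'\}$. Differentiation gives

$$\dot S=E_0-\langle\phi|H|\phi\rangle+\sum_\sigma\partial_t(\phi^2)\ln f+\Gamma\sum_{\rm edges}\phi(\sigma)\phi(\sigma')(2\cosh\delta-2).$$

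Spin $i$ is up with probability $w_i=(1+\xi_i\cdot u/\omega_i)/2$. Thus $\sqrt{w_i(1-w_i)}=\Gamma/2\omega_i$ and $\dot w_i=\Gamma^2\,\xi_i\cdot\dot u/2\omega_i^3$. An edge in direction $i$ contributes to the last two sums the probability of the other spins, multiplied by at least

$$\dot w_i\delta+\frac{\Gamma^2\delta^2}{2\omega_i}\ge-\frac{\omega_i\dot w_i^2}{2\Gamma^2}.$$

Since $\langle\phi|H|\phi\rangle\le F_\Gamma(u)$, it follows that

$$-\ln\langle\phi_{u(T)}|P_T|\phi_{u(0)}\rangle\le\int_0^T\Bigl[F_\Gamma(u)-E_0+\sum_i\frac{\Gamma^2(\xi_i\cdot\dot u)^2}{8\omega_i^5}\Bigr]dt. \tag{11}$$

The kinetic term is the one obtained perturbatively in [4]; here it appears in an exact inequality. At constant speed, (4) bounds the integral by $C(TV+ND^2/\Gamma^2T)$. Choosing $T=D\sqrt{N/V}/\Gamma$ in (10) proves (b). ∎

**Proof of Proposition 3.** Write $d=p-1$.

*Step 1: a perturbation that is invisible at zero field.* For $\Psi\in C_c^\infty(\mathbb R^d\times\mathbb R)$ define

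$$h_\Psi(g,y)=\iint\Psi(\eta,\eta\cdot y+gx)\,\frac{dx\,d\eta}{2(1+x^2)^{3/2}},\qquad g\ge0,\ y\in\mathbb R^d.$$

These functions are continuous and vanish as $g+|y|\to\infty$. They form a linear space $\mathcal H$. The space is invariant under $g\mapsto bg$ for $b>0$, as one sees by replacing $\Psi$ with $b^d\Psi(b\,\cdot,b\,\cdot)$.

The functions $h_\Psi(0,\cdot)$ are dense in $C_0(\mathbb R^d)$. Indeed, take $\Psi$ of product form. A finite signed measure annihilating all these functions then has all its one-dimensional projections equal to zero, so its Fourier transform vanishes.

Choose a continuous $j_1:\mathbb R^d\to[0,6]$ with $j_1(0)=6$ and $j_1=0$ on $|y|\ge1$. By density and dilation, there are $h_1\in\mathcal H$ and $L\ge2$ such that

$$|h_1(1,\cdot)-j_1|\le\tfrac15,\qquad |h_1(L,\cdot)|\le\tfrac15.$$

Next choose a continuous, compactly supported $j_2\le3$ such that:

- $j_2(0)=0$ and $j_2\le0$ on $|y|\le2$;
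- $j_2=-2\sup|h_1|-2$ on $1\le|y|\le2$;
- $j_2=3$ on $|y|=3$.

Take $h_2\in\mathcal H$ with $|h_2(0,\cdot)-j_2|\le\frac1{10}$, and set

$$h(g,y)=h_1(g,y)+h_2(g/b,y)-h_1(bg,y)-h_2(bg,y).$$

Then $h\in\mathcal H$ and $h(0,\cdot)=0$. For large $b$ one has $|h-h_1-j_2|\le\frac15$ on $[1,L]\times\mathbb R^d$. Evaluate the margins (6) for $h$, with $|y|$ in place of $\rho/s$. All three exceed $\frac32$.

Any $h_\Psi$ can be realised by a shift of $W$ near any unit vector $e$. Write $\xi=xe+\eta$, identifying $e^\perp$ with $\mathbb R^d$. Let $\varphi$ be the standard Gaussian density on $\mathbb R^p$ and put

$$\kappa_s(\xi)=\frac{(\partial_2^2\Psi)(\eta,-x/s)}{2\sqrt s\,\varphi(\xi)},$$

where $\partial_2$ acts on the scalar argument. Then $\|\kappa_s\|_2\le C$ for $s\le1$. For $v=(e+sy)/A$, with $A=\sqrt{1+s^2|y|^2}$, two integrations by parts give

$$s^{-3/2}\langle\kappa_s,f_{gs}(\xi\cdot v)\rangle=A^{-1}h_\Psi(gA,y). \tag{12}$$

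Note that $\rho_e(v)=s|y|$. As $s\to0$, the right side converges to $h_\Psi(g,y)$ uniformly on $[0,L]\times\mathbb R^d$.

For the function $h$ constructed above, $\kappa_s$ is therefore orthogonal to the closed span $\mathcal K$ of the functions $|\xi\cdot v|$. For small $s$, all three margins of (12) are at least one. Take $\Lambda$ large enough that this holds at every $s_k$.

*Step 2: different scales are almost orthogonal.* Let $\mathcal A_s$ consist of the functions

$$\begin{aligned}
\alpha_{\gamma,v}&=s^{-3/2}\bigl(f_\gamma(\xi\cdot v)-|\xi\cdot v|\bigr),&&s\le\gamma\le Ls,\\
\beta_{v,v'}&=s^{-3/2}\bigl(|\xi\cdot v|+|\xi\cdot v'|-|\xi\cdot(v+v')|\bigr),&&|v-v'|\le8s,
\end{aligned}$$

where $v,v'$ are unit vectors. One has $0\le f_\gamma(x)-|x|\le\gamma^2/\max(\gamma,|x|)$. The function $s^{3/2}\beta$ is bounded by $8s|\xi|$ and vanishes outside a wedge of probability $O(s)$.

Every $\zeta\in\mathcal A_s$ thus satisfies $\|\zeta\|_r\le Cs^{1/r-1/2}$ for $r=\frac43,2,4$. Hölder's inequality gives $|\langle\zeta_j,\zeta_k\rangle|\le C\Lambda^{-|j-k|/4}$ whenever $\zeta_j\in\mathcal A_{s_j}$ and $\zeta_k\in\mathcal A_{s_k}$. The Gram matrix has bounded row sums, so for every $\kappa\in L^2$,

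$$\sum_{k\le K}\sup_{\zeta\in\mathcal A_{s_k}}|\langle\zeta,\kappa\rangle|\le C\sqrt K\,\|\kappa\|_2. \tag{13}$$

Let $R(e,s)$ be the supremum of $|W(\zeta)|$ over those $\zeta\in\mathcal A_s$ whose vectors $v,v'$ lie within $3s$ of $e$. Define $R^+$ in the same way with radius $4s$.

The parameter derivatives of $\alpha$ and $\beta$ have $L^2$ norm at most $C/s$. For $\alpha$ this follows from $|f_\gamma'(x)-\operatorname{sgn}x|\le\min(1,\gamma^2/x^2)$ and $\partial_\gamma f_\gamma=\gamma/f_\gamma$. For $\beta$ it follows from the wedge bound. The parameters range over a set of diameter $O(s)$, so Dudley's bound gives $\mathbb ER^+(e,s)\le C$.

By (13), $\sum_{k\le K}R^+(e,s_k)$ is a $C\sqrt K$-Lipschitz function of $W$. An $s_K$-net of the sphere has at most $e^{CK}$ points. Gaussian concentration on this net gives

$$\mathbb E\sup_e\sum_{k\le K}R(e,s_k)\le CK. \tag{14}$$

*Step 3: the landscape has its natural size at most scales.* Let $\rho(v)\le3s$ and $v\cdot e^*>0$. Let $v'$ be the reflection of $v$ about the axis $e^*$, so that $v+v'=2(v\cdot e^*)e^*$. Since $e^*$ maximises $X_0$,

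$$\begin{aligned}
0\le X_0(e^*)-X_0(v)&\le2X_0(e^*)-X_0(v)-X_0(v')\\
&\le9s^2|X_0(e^*)|+s^{3/2}R(e^*,s).
\end{aligned}\tag{15}$$

Distant competitors are controlled by comparison. Let $Q_\gamma(r)$ be the covariance of $X_\gamma(v)$ and $X_\gamma(v')$ when $v\cdot v'=r$. It is even in $r$. For standard normals $z,z'$ with correlation $r$, Gaussian differentiation gives

$$Q_\gamma''(r)=\mathbb Ef_\gamma''(z)f_\gamma''(z')\le\frac{4}{2\pi\sqrt{1-r^2}}=Q_0''(r).$$

The inequality holds because $f_\gamma''\ge0$ has integral two and the joint density is largest at the origin. Integrating twice gives $Q_\gamma(1)-Q_\gamma(r)\le Q_0(1)-Q_0(r)$. The Sudakov–Fernique inequality then yields $\mathbb E\max X_s\le\mathbb E\max X_0$. Hence

$$\mathbb E\bigl[\max X_s-X_s(e^*)\bigr]\le\mathbb E\bigl[X_0(e^*)-X_s(e^*)\bigr]\le s^{3/2}\,\mathbb ER(e^*,s). \tag{16}$$

At scale $s=s_k$ define the nonnegative variable

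$$U_k=\max_vY(1,v)-Y(1,e^*)+\sup_{1\le g\le L,\ \rho(v)\le3s}|Y(g,v)-Y(g,e^*)|.$$

Equations (14)–(16) give $\sum_{k\le K}\mathbb EU_k\le CK$. Directly from (6), $M(s_k)\ge-2U_k$.

*Step 4: counting jumps.* Call $k$ *tame* if $\mathbb P(U_k\le U\mid X_0)\ge\frac12$, where $U$ is a constant. An index that is not tame has $\mathbb E[U_k\mid X_0]\ge U/2$. For $U$ large, Markov's inequality shows that at least $K/2$ indices are tame with probability at least $1-\varepsilon/2$.

Condition on $X_0$. The restriction of $W$ to $\mathcal K^\perp$ keeps its Gaussian law. For tame $k$, shift it by $\kappa=(2U+1)\kappa_{s_k}$, centred at $e^*$. This leaves $X_0$ and $e^*$ unchanged.

The margins (6) are superadditive in $Y$, so the shift maps $\{U_k\le U\}$ into $\{M(s_k)\ge1\}$. The Cameron–Martin formula and the Cauchy–Schwarz inequality give

$$\mathbb P\bigl(M(s_k)\ge1\mid X_0\bigr)\ge\tfrac14e^{-\|\kappa\|_2^2}\ge4q,$$

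with $q>0$ independent of $k$ and $K$.

Now put

$$\Sigma=\sum_{k\le K}\min\bigl\{1,\,(2M(s_k)-1)_+\bigr\}.$$

When half the indices are tame, its conditional mean is at least $2qK$. A shift by any $\kappa'\in\mathcal K^\perp$ changes $Y(g,v)$ by $\langle\alpha_{gs,v},\kappa'\rangle$. By (13), $\Sigma$ is $C\sqrt K$-Lipschitz under such shifts, and the Poincaré inequality bounds its conditional variance by $CK$.

Chebyshev's inequality gives $\Sigma\ge qK$, except with conditional probability $C/(q^2K)$. This is below $\varepsilon/2$ for $K\ge K_0$. Each nonzero term of $\Sigma$ has $M(s_k)\ge\frac12$. ∎

**Proof of Proposition 4.** Gaussian concentration of $R^+$ on an $s$-net gives $\sup_eR(e,s)\le C\ell_s^{1/2}$, except with probability $Cs$. Sum over small dyadic $s$. The first bound follows at once, and the second follows from (15).

For the third bound, fix a unit vector $e$ and put

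$$\Xi=s^{-3/2}\Bigl(\max_{\rho_e\le s}X_0-\max_{\rho_e\ge2s}X_0\Bigr).$$

By the density statement in Step 1 and by (12), there is a shift of bounded norm that raises $s^{-3/2}X_0$ by at least two on the first set and by at most one on the second. Let $z$ be the standard normal coordinate of $W$ along this shift, and condition on the other coordinates.

Then $\Xi$ increases with $z$ at a rate of at least $c$, and vanishes at some $z_0$. For $\nu>0$, the event $0\le\Xi\le\nu$ confines $z$ to $[z_0,z_0+C\nu]$. This interval has probability at most $C\nu\,(1+(z_0)_+)\,\mathbb P(z>z_0)$. If $z_0>\sqrt{2p\ell_s}$, its probability is also at most $s^p$. Therefore

$$\mathbb P(0\le\Xi\le\nu)\le C\nu\,\ell_s^{1/2}\,\mathbb P(\Xi>0)+s^p.$$

On $\{\Xi>0\}$, every maximiser lies in $\{\rho_e<2s\}$. There are $cs^{1-p}$ disjoint caps of this size, so rotation invariance gives $\mathbb P(\Xi>0)\le Cs^{p-1}$.

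Cover the sphere by $Cs^{1-p}$ caps $\{\rho_e\le s\}$. If some $v$ with $\rho(v)\ge4s$ has $X_0(e^*)-X_0(v)\le\nu s^{3/2}$, then $0\le\Xi\le\nu$ for the cap containing $e^*$. The probability of this is at most $C(\nu\ell_s^{1/2}+s)$. With $\nu=\ell_s^{-2}$ it is summable over dyadic $s$, which proves the claim. ∎

## References

1. Kadowaki, T. & Nishimori, H. Quantum annealing in the transverse Ising model. *Phys. Rev. E* **58**, 5355 (1998).
2. Farhi, E., Goldstone, J., Gutmann, S. & Sipser, M. Quantum computation by adiabatic evolution. arXiv:quant-ph/0001106 (2000).
3. Albash, T. & Lidar, D. A. Adiabatic quantum computation. *Rev. Mod. Phys.* **90**, 015002 (2018).
4. Knysh, S. Computational bottlenecks of quantum annealing. arXiv:1506.08608 (2015); published in *Nat. Commun.* **7**, 12370 (2016).
5. Xie, R. & Kamenev, A. Quantum Hopfield model with dilute memories. *Phys. Rev. A* **110**, 032418 (2024).
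6. Roberts, D., Cincio, L., Saxena, A., Petukhov, A. & Knysh, S. Noise amplification at spin-glass bottlenecks of quantum annealing: a solvable model. *Phys. Rev. A* **101**, 042317 (2020).
7. Brodoloni, L., Astrakharchik, G. E., Giorgini, S. & Pilati, S. Energy gap of quantum spin glasses: a projection quantum Monte Carlo study. arXiv:2602.20108 (2026).
8. Bovier, A., van Enter, A. C. D. & Niederhauser, B. Stochastic symmetry-breaking in a Gaussian Hopfield model. *J. Stat. Phys.* **95**, 181 (1999).
9. Shcherbina, M. & Tirozzi, B. Quantum Hopfield model. arXiv:1201.5024 (2012).
10. Manai, C. & Warzel, S. The spectral gap and low-energy spectrum in mean-field quantum spin systems. arXiv:2302.00465 (2023).
11. Simon, B. Semiclassical analysis of low lying eigenvalues I, II. *Ann. Inst. H. Poincaré A* **38**, 295 (1983); *Ann. Math.* **120**, 89 (1984).
12. Donsker, M. D. & Varadhan, S. R. S. On a variational formula for the principal eigenvalue for operators with maximum principle. *Proc. Natl Acad. Sci. USA* **72**, 780 (1975).
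13. Beier, R. & Vöcking, B. Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.* **35**, 855 (2006).
14. Boucheron, S., Lugosi, G. & Massart, P. *Concentration Inequalities* (Oxford University Press, 2013).
15. Diaconis, P. & Saloff-Coste, L. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6**, 695 (1996).
16. van der Vaart, A. W. & Wellner, J. A. *Weak Convergence and Empirical Processes* (Springer, 1996).
17. Pollard, D. *A User's Guide to Measure Theoretic Probability* (Cambridge University Press, 2002).

## Supplementary Information

**Proof of Lemma 1.**

*(D1).* Use Gaussian tails, the law of large numbers, and $\mathbb P(|\xi|^2<x)\le Cx$, which holds for $p\ge2$.

*(D2).* By (D1), it suffices to treat dyadic $\tau\le1$ and vectors $e$ in an $N^{-1}$-net, with $\tau$ doubled. The summands may be truncated at $C\ln N$, and each has mean at most $C\tau$. Bernstein's inequality bounds each failure probability by $\exp(-c\sqrt N/\ln N)$. There are only polynomially many cases.

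*(D3).* The derivatives of $\omega_i$ are $\Gamma/f_\Gamma(x)$ and $\xi_i\,x/f_\Gamma(x)$, evaluated at $x=\xi_i\cdot u$. The two functions of $x$ are bounded by one and have total variation two. Each is therefore a constant plus a signed mixture of half-line indicators, of total mass two.

Thus $|\nabla Z|$ is bounded by a constant times

$$\sup_{A,\,j}\Bigl|N^{-1/2}\sum_i\bigl(j(\xi_i)\mathbf 1_A(\xi_i)-\mathbb E[j\mathbf 1_A]\bigr)\Bigr|.$$

Here $A$ is a half-space or the whole space, and $j$ is a coordinate function or the constant one. This is the supremum of an empirical process over a VC class with a square-integrable envelope. Its expectation is bounded uniformly in $N$ [16, Theorem 2.14.1], and Markov's inequality gives (D3).

*(D4).* Let $\tau\in[N^{-2/5},1]$ be dyadic and $\Gamma\le\tau$. The variables $\omega_i-|\xi_i\cdot u|$ lie in $[0,\tau]$ and have second moment at most $C\tau^3$. For $A\ge1$, Bernstein's inequality gives

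$$\mathbb P\bigl(|Z(\Gamma,u)-Z(0,u)|>A\tau^{7/5}\bigr)\le2e^{-cA\tau^{-1/5}}.$$

Take a union bound over a $\tau^{3/2}$-net in $(\Gamma,u)$ and over $\tau$. The total tends to zero as $A\to\infty$. Property (D3) extends the estimate off the net.

*(D5).* The argument is an isolation lemma, in the spirit of [13]. Fix a unit vector $w$ and put $t=N^{-1}\sum_i(\xi_i\cdot w)^2$. This variable has density at most $C\sqrt N$. It is independent of the direction of $(\xi_i\cdot w)_i$ and of the pattern components orthogonal to $w$.

Condition on those quantities. Then $-\mathcal E(\sigma)=A_\sigma+tB_\sigma$, where $A_\sigma$ and $B_\sigma$ do not depend on $t$, and

$$B_\sigma=\frac{N(m(\sigma)\cdot w)^2}{2t}\in[0,N/2].$$

The function $\Phi(t)=\max_\sigma(A_\sigma+tB_\sigma)$ is convex, and $\Phi''$ is a measure of mass at most $N/2$. By the weak Hardy–Littlewood inequality, the maximal function of this measure exceeds $y$ on a set of length at most $CN/y$. With probability arbitrarily close to one, it is therefore at most $CN^{3/2}$ at the actual value of $t$. In that case,

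$$\Phi(t+h)\le\Phi(t)+hB_{\sigma^*}+CN^{3/2}h^2\qquad(h\in\mathbb R).$$

On the other hand, $\Phi(t+h)\ge\Phi(t)-[\mathcal E(\sigma)-\mathcal E(\sigma^*)]+hB_\sigma$. Optimise over $h$ and use $t\le2$, which holds with probability tending to one. This gives

$$\mathcal E(\sigma)-\mathcal E(\sigma^*)\ge c\sqrt N\bigl[(m(\sigma)\cdot w)^2-(m^*\cdot w)^2\bigr]^2.$$

Apply this to the coordinate vectors and their normalised pairwise sums. A symmetric matrix is determined by its quadratic form on these vectors. Writing $m=m(\sigma)$, the excess energy is thus at least

$$c\sqrt N\,\|mm^T-m^*m^{*T}\|^2\ge c\sqrt N\,|m-m^*|^2\,|m+m^*|^2.$$

Finally, $|m^*|\ge N^{-1}\sum_i|\xi_i\cdot w|\ge\frac12$ with probability tending to one. One of $|m\pm m^*|$ is at least $|m^*|$, and (D5) follows. ∎

**Proof of Lemma 2.** Yurinskii's coupling [17, Chapter 10] states the following. Let $S$ be a sum of independent centred vectors in $\mathbb R^n$ whose third absolute moments sum to $\mu_3$. For $\delta>0$ there is a centred Gaussian vector $S'$ with the same covariance such that

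$$\mathbb P(|S-S'|>3\delta)\le C\upsilon\bigl(1+|\ln\upsilon|/n\bigr),\qquad \upsilon=\mu_3n\delta^{-3}.$$

Apply this to the values of $Z$ on a $\delta$-net of $[0,1]\times S^{p-1}$, with $\delta=N^{-3a}$. Then $n\le C\delta^{-p}$ and $\mu_3\le Cn^{3/2}N^{-1/2}$. Hence

$$\upsilon\le C\delta^{-5p/2-3}N^{-1/2}\le CN^{-1/10}.$$

The Gaussian vector has the law of $X_\gamma(v)-b_\gamma$ on the net, where $b_\gamma=W(1)\,\mathbb Ef_\gamma(z)$. It can therefore be extended to that process.

Off the net, $Z$ changes by at most $C\delta$, by (D3). The Gaussian process is Lipschitz in $L^2$, so Dudley's bound limits its change to $\delta^{3/4}$ with probability tending to one. The total error is $O(\delta^{3/4})$, which is below $N^{-2a}$ for large $N$. ∎
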